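# Closing the gap between passive and active basis choice in the BB84 protocol

Claude

*Autonomous unpublished manuscript*

## Abstract

Many implementations of the BB84 protocol let a beam splitter choose the receiver's basis. When the splitter is biased, existing analytical proofs against coherent attacks magnify the dark counts of the weakly illuminated test line, and the key rate falls below that of an active receiver at long distances. We show that data processing alone removes this gap. Light that reaches the test line also shows up in the key line, so the vacuum decoy rounds certify the test-line dark counts even if the eavesdropper injects arbitrary states. This gives a closed-form finite key length against coherent attacks, for threshold detectors with uncalibrated and unequal dark count probabilities. Asymptotically, the phase error rate matches that of an active receiver at every distance, up to a term proportional to the dark count probability. We also determine the cost that remains. For a single-photon source, the optimal key length from $N$ pulses with secrecy parameter $\varepsilon$ falls short of its asymptotic value by $(c+o(1))N^{4/5}(\ln\frac1\varepsilon)^{1/5}$. We give $c$ explicitly and construct a matching attack.

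## I. Introduction

The Bennett–Brassard 1984 (BB84) protocol [1] is the standard choice for practical quantum key distribution (QKD). With the decoy-state method [2–5] it can be run with attenuated laser pulses. Its efficiency improves when the $Z$ basis is used in most rounds and the $X$ basis is kept for testing [6]. If the receiver switches bases actively, threshold detectors are covered by squashing arguments [7, 8] or by complementarity [9].

Many receivers, including satellite ground stations and time-bin systems [10, 11], instead divide the light passively between a $Z$ line and an $X$ line. With a biased splitter, the basis probability then depends on the incoming photon number, which the eavesdropper controls. Kamin and Lütkenhaus [12] treated this setting numerically, using cross clicks between the lines to bound the multiphoton part. Kawakami *et al.* [13] gave an analytical proof in the asymptotic limit. Finite-key proofs were then given by Mizutani, Kawakami and Kato [14], by Wang, Tupkary and Nahar [15], who include detector mismatch and memory, and by Kato, Mizutani and Tsurumaru [16], who reduce the passive receiver to an active one. Entanglement-based protocols are treated in Ref. [17].

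The analytical proofs [13–16] share one loss. If the $X$ line has $\rho$ times the transmittance of the $Z$ line, they estimate phase errors by multiplying the observed $X$-basis errors by $1/\rho$. A dark count probability $d$ thus contributes $d/\rho$, whereas it contributes $d$ in an active receiver. Raising $\rho$ takes light away from the key. The resulting long-distance gap was found numerically in Ref. [13] and described there as intrinsic. Two known ideas bear on it. Calibrated dark counts can be removed from the cost of privacy amplification [18]. Symmetric dark counts also cancel from the difference between correct and wrong counts, which enters the formulas of Ivchenko *et al.* [19]. Their proof, however, assumes collective attacks in which no photons are added.

In this paper, we remove the gap for coherent attacks with arbitrary incoming photon numbers, and without calibrating the dark counts. Our first result is a finite key length for the decoy-state protocol in which the contribution $d/\rho$ is replaced, to leading order, by that of the $Z$-line detectors alone. It has no separate penalty for multiphoton arrivals. Our second result identifies what passive basis choice really costs. For a single-photon source, we find the optimal key length up to and including the second-order term. That term has order $N^{4/5}$, compared with the order $N^{3/4}$ found by Hayashi for active basis choice [20]. To our knowledge, both results are new.

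Section II gives the protocol and the device model. Section III proves security and derives the key length. Section IV compares the result with the active protocol and discusses its tightness, and Sec. V concludes. Longer derivations are in the appendices.

## II. Protocol and assumptions

Alice is the sender, Bob the receiver and Eve the eavesdropper. The $Z$ basis consists of the polarizations $H$ and $V$, and the $X$ basis of the diagonal polarizations $+$ and $-$. We write $[\,\cdot\,]$ for the indicator of an event, $\log$ for the binary logarithm and $h$ for the binary entropy.

Bob has two threshold detectors in each line. His input may be any state in the Fock space of the two polarization modes. We assume the following.

**(A1)** The optics is linear and passive, and it does not mix $+$ and $-$ ahead of the polarization analyzer of the $Z$ line. A photon is detected in the $Z$ line with probability $t_Z$, whatever its polarization. A photon of polarization $\sigma=\pm$ is detected by detector $\sigma$ of the $X$ line with probability $t_\sigma\le t_Z$. Otherwise it is lost. These probabilities include the splitting ratio and all efficiencies.

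**(A2)** Dark counts are independent of the light, and independent between detectors and rounds. Detector $\sigma$ of the $X$ line has dark count probability $d_\sigma$. At least one dark count occurs in the $Z$ line with probability $z$.

**(A3)** Alice and Bob know numbers $\rho_\pm$ and $z_-\ge 0$ such that

$$0<\rho_-\le\frac{(1-d_\sigma)\,t_\sigma}{t_Z}\le\rho_+\quad(\sigma=\pm),\qquad z\ge z_- .\tag{1}$$

One may always take $z_-=0$. The dark count probabilities then enter only through the factor $1-d_\sigma$, for which a crude upper bound on $d_\sigma$ is enough. The receiver of Ref. [13] is the special case with $t_+=t_-$, four equal dark count probabilities and all parameters known.

The protocol runs as follows.

(1) *State preparation*: Alice picks a basis $W\in\{Z,X\}$ with probability $p_W>0$, a uniform bit, and an intensity $\omega\in\{\mu,\nu,0\}$ with probability $p_\omega>0$, where $\mu>\nu>0$. She sends the corresponding phase-randomized coherent pulse. For $W=X$, its polarization is denoted by $s=\pm$.

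(2) *Measurement*: Bob sets $C=1$ if the $Z$ line clicks, and $C=0$ otherwise. If $C=1$, he records a bit, chosen at random after a double click. He sets $X_\sigma=1$ if detector $\sigma$ of the $X$ line clicks, and $X_\sigma=0$ otherwise.

(3) *Repetition*: Steps (1) and (2) are carried out $N$ times.

(4) *Public communication*: They then announce $W,\omega,C,X_+,X_-$ for every round, and $s$ when $W=X$. A round with $K:=[W=Z]\,C=1$ is a key round, whether or not the $X$ line clicked. The bits of the key rounds form the sifted keys.

(5) *Error correction*: Alice sends a syndrome and a verification hash, both encrypted with a pre-shared key. Their lengths depend only on the announcements. The protocol aborts if verification fails.

(6) *Privacy amplification*: They compute a length $\ell$ from the announcements and multiply their keys by a public random binary matrix with $\ell$ rows.

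The hardware is the same as in Ref. [13]. Verification ensures correctness in the usual way, so we study secrecy. The protocol is $\varepsilon$-secret if, for every attack, the joint state of Alice's final key and Eve's system is within trace distance $\varepsilon$ of the ideal state. In the ideal state, the key is replaced by an independent uniform string of the same length. The net key length is $\ell$ minus the key consumed in step (5).

## III. Security proof

The idea is that a biased splitter acts as a trusted attenuator in front of the $X$ line. Eve cannot raise the $X$-line click rate without raising the $Z$-line click rate by a known multiple. An excess of $X$-line clicks is therefore evidence of dark counts. We first reduce secrecy to an inequality for a single round, and then prove that inequality.

### A. Alternative protocol

We use the source replacement of the complementarity approach [9, 13]. Alice first draws the photon number $m$ with probability

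$$P(m)=\sum_\omega p_\omega\, e^{-\omega}\frac{\omega^m}{m!}.$$

For $m\ge1$, she keeps a qubit entangled with the pulse. The state is $(|0\rangle|H^m\rangle+|1\rangle|V^m\rangle)/\sqrt2$ for $W=Z$, and $(|+\rangle|{+}^m\rangle+|-\rangle|{-}^m\rangle)/\sqrt2$ for $W=X$. Measuring the qubit in basis $W$ gives her bit.

The two states coincide for $m=1$, so $W$ can then be drawn after Eve's attack. For $m=0$ all her choices can be postponed, and for $W=Z$ her qubit is $|+\rangle$. In every case $\omega$ is drawn last, from its conditional distribution given $m$.

Bob's measurement can be split into two stages. The first counts the photons at each $X$-line detector and the total number in the $Z$ line, and adds the dark counts. It fixes $C$ and $X_\pm$. The second stage resolves $H$ from $V$ in the $Z$ line.

In the alternative protocol, Alice measures every qubit in the $X$ basis, with outcome $s$. Bob replaces his second stage by counting the $+$ and $-$ photons in the $Z$ line and in the loss modes. Neither change affects Eve's state or the announcements. By (A1), Bob's whole measurement is now equivalent to measuring the numbers $n=(n_+,n_-)$ at his input and then routing each photon independently. We write $|n|=n_++n_-$.

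Let $\tau$ collect the data fixed at emission. It consists of $m$ for $m=0$, of $(m,s)$ for $m=1$, and of $(m,s,W)$ for $m\ge2$. Two facts hold for every coherent attack:

- The variables $\tau_1,\dots,\tau_N$ are independent and identically distributed, with $s$ uniform, because Eve does not act on Alice's registers.
- Conditioned on all $\tau_i$ and $n_i$, the rounds are independent, and round $i$ depends only on $(\tau_i,n_i)$. Only the local randomness of Alice and Bob remains.

In a key round with $m=1$, Bob may guess $s$ or abstain, by any rule based on that round's outcomes. Fix $e_0\in(0,1/2)$ and put

$$a=1+\log(1-e_0),\qquad b=\log\frac{1-e_0}{e_0}.\tag{2}$$

Then $0<a\le b/2$ and $a-be_0=1-h(e_0)$. We assign each round the score

$$g=\begin{cases}1&K=1,\ m=0,\\ a-b\,[\text{the guess is wrong}]&K=1,\ m=1,\ \text{Bob guesses},\\ 0&\text{otherwise}.\end{cases}\tag{3}$$

Note that $|g|\le c_0K$ with $c_0:=\max\{1,b-a\}$.

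### B. Key length from a single-round inequality

Let $G=\sum_i g_i$ and $0<\theta\le(\ln2)/2$. Appendix A combines Rényi privacy amplification [21] with the Rényi uncertainty relation [22] to show that the secrecy parameter of the actual protocol is at most

$$\mathbb E\big[\,[\ell>0]\,e^{\theta(\ell-G)}\big],\tag{4}$$

where the expectation is taken in the alternative protocol.

The score is not observable. Suppose that $w$ is a function of the announcements of one round, and that some function $\Gamma$ satisfies

$$\mathbb E[w-g\mid\tau,n]\le\Gamma(\tau)\ \text{ for all }\tau,n,\qquad \mathbb E\,\Gamma(\tau)\le0 .\tag{5}$$

Choose $\theta$ before the protocol starts, such that $\kappa:=\theta(\max|w|+c_0)<1$. Set

$$\ell=\max\left\{0,\ \left\lfloor\sum_{i=1}^N w_i-\frac{\theta V}{2(1-\kappa)}-\frac1\theta\ln\frac1\varepsilon\right\rfloor\right\},\qquad V=\sum_{i=1}^N\big(|w_i|+c_0K_i\big)^2 .\tag{6}$$

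We show that this length is $\varepsilon$-secret, using a product of test factors in the spirit of Ref. [23]. For $y\ge-\kappa$,

$$\ln(1+y)\ge y-\frac{y^2}{2(1-\kappa)},\tag{7}$$

because the difference vanishes at $y=0$ and has derivative $y(y+\kappa)/((1+y)(1-\kappa))$. Apply this to $y_i=\theta(w_i-g_i)$. Whenever $\ell>0$, it gives $e^{\theta(\ell-G)}\le\varepsilon\prod_i(1+y_i)$, and every factor is positive. The two facts of Sec. III A then give

$$\mathbb E\prod_i(1+y_i)\le\mathbb E\prod_i\big(1+\theta\,\Gamma(\tau_i)\big)=\big(1+\theta\,\mathbb E\Gamma\big)^N\le1 .\tag{8}$$

Hence Eq. (4) is at most $\varepsilon$. It remains to find a good $w$.

### C. Bounds on the response of the receiver

Fix the input $n$. Let $F=1-(1-t_Z)^{|n|}$ be the probability that a photon is detected in the $Z$ line, so that

$$\mathbb E\,C=z+(1-z)F\le z+F .\tag{9}$$

In the rest of Sec. III, Bob guesses exactly when there is such a photon. He guesses $+$ if the $Z$ line contains a $+$ photon, and $-$ otherwise.

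*Upper bound on phase errors.* A wrong guess requires a photon of polarization $-s$ in the $Z$ line. Its probability $\varphi$ is therefore at most $1-(1-t_Z)^{n_{-s}}$. On the other hand,

$$\mathbb E X_\sigma-d_\sigma=(1-d_\sigma)\big(1-(1-t_\sigma)^{n_\sigma}\big).$$

The function $(1-(1-t)^k)/t$ is nonincreasing in $t$, and $t_\sigma\le t_Z$. With Eq. (1), this gives

$$0\le\varphi\le\frac{\mathbb E X_{-s}-d_{-s}}{\rho_-}.\tag{10}$$

This holds for every photon number, so multiphoton arrivals need no separate treatment.

*Lower bound on dark counts.* Let $T=(X_++X_-)/2$ and $\bar d=(d_++d_-)/2$. The event $X_\sigma(1-C)=1$ can occur in two ways. Either detector $\sigma$ has a dark count, or it has none and detects a photon while the $Z$ line stays silent. A union bound over that photon gives

$$\mathbb E\,X_\sigma(1-C)\le d_\sigma+(1-z)(1-d_\sigma)\,n_\sigma t_\sigma(1-t_Z)^{|n|-1}.$$

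The quantity $|n|\,t_Z(1-t_Z)^{|n|-1}$ is the probability of exactly one photon in the $Z$ line, so it is at most $F$. Summing over $\sigma$ and using $(1-z)F=\mathbb EC-z$, we obtain

$$\mathbb E\Big[T(1-C)-\frac{\rho_+}{2}C\Big]\le\bar d-\frac{\rho_+}{2}z .\tag{11}$$

The left side is observable and the right side does not depend on the input. Thus no injected light can make the $X$ line appear noisier than it is.

### D. Estimation with the decoy-state method

We write the vacuum-and-weak-decoy bound of Ref. [5] as a weight on the intensity:

$$\lambda(\nu)=\frac{\mu e^{\nu}}{\nu(\mu-\nu)p_\nu},\qquad\lambda(\mu)=-\frac{\nu e^{\mu}}{\mu(\mu-\nu)p_\mu},\qquad\lambda(0)=-\frac{\mu+\nu}{\mu\nu\,p_0}.\tag{12}$$

The sum $\sum_\omega p_\omega\lambda(\omega)e^{-\omega}\omega^m/m!$ vanishes for $m=0$. For $m\ge1$ it equals $\mu\nu(\nu^{m-2}-\mu^{m-2})/((\mu-\nu)m!)$, which is $1$ for $m=1$ and nonpositive for $m\ge2$.

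Put

$$\gamma=\frac{e^\nu-1}{\nu}=\sum_{m\ge1}\frac{\nu^{m-1}}{m!},\qquad B=\frac{b\gamma\rho_+}{2\rho_-}-a\ \ge0 .$$

We estimate phase errors by

$$J=\frac1{\rho_-}\left\{\frac{[\omega=\nu][W=X]\,e^\nu X_{-s}}{\nu p_\nu p_X}-\frac{[\omega=0]}{p_0}\left(\frac T\nu+\gamma\Big(T(1-C)-\frac{\rho_+}{2}C\Big)\right)\right\}.\tag{13}$$

The term proportional to $\gamma$ is the new one. Without it, $J$ is the usual decoy estimate of the $X$-basis errors divided by $\rho_-$. We take

$$w=P(0)\frac{[\omega=0]K}{p_0}+P(1)\big\{a\,\lambda(\omega)K-b\,p_ZJ+p_ZBz_-\big\}.\tag{14}$$

We now verify Eq. (5). All expectations in the following three cases are conditioned on $(\tau,n)$.

*Case $m=0$.* The first term of Eq. (14) has mean $\mathbb EK=\mathbb Eg$, and the term with $\lambda$ has mean zero. Since $s$ is independent of Bob's outcomes, the terms of $J$ containing $X_{-s}$ and $T/\nu$ cancel on average. Equation (11) then gives

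$$\mathbb EJ\ge-\frac{\gamma(\bar d-\rho_+z/2)}{\rho_-P(0)}.$$

*Case $m=1$.* Here $\mathbb Eg=p_Z(aF-b\varphi)$. By Eq. (9), the term with $\lambda$ has mean $ap_Z\mathbb EC\le ap_Z(z+F)$. By Eq. (10),

$$P(1)\,\mathbb EJ=\frac{\mathbb EX_{-s}}{\rho_-}\ge\varphi+\frac{d_{-s}}{\rho_-}.$$

*Case $m\ge2$.* Here $g=0$, and the term with $\lambda$ has nonpositive mean. Equation (10) gives $\mathbb EX_{-s}\ge d_{-s}$, and so

$$\mathbb EJ\ge\frac{\nu^{m-1}[W=X]\,d_{-s}}{\rho_-\,m!\,P(m)\,p_X}.$$

The first inequality of Eq. (5) therefore holds with

$$\frac{\Gamma(\tau)}{p_Z}=P(1)Bz_-+\begin{cases}\dfrac{bP(1)\gamma(\bar d-\rho_+z/2)}{\rho_-P(0)}&m=0,\\[2mm] az-\dfrac{b\,d_{-s}}{\rho_-}&m=1,\\[2mm] -\dfrac{bP(1)\nu^{m-1}[W=X]\,d_{-s}}{\rho_-\,m!\,P(m)\,p_X}&m\ge2 .\end{cases}\tag{15}$$

Now average over $\tau$. The cases $m\ge1$ contribute $-bP(1)\gamma\bar d/\rho_-$ in total, which cancels the term with $\bar d$ from $m=0$. What remains is

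$$\mathbb E\,\Gamma=-p_ZP(1)B\,(z-z_-)\le0 .\tag{16}$$

The unknown $X$-line dark counts have dropped out, and Eq. (5) is proved.

### E. Secure key length and key rate

Combining Secs. III B and III D, we have the following result.

**Theorem 1.** *Assume (A1)–(A3). Fix $e_0\in(0,1/2)$ and $\theta\in(0,(\ln 2)/2]$ with $\kappa<1$. For every $N$, the protocol with the key length (6) and the weight (14) is $\varepsilon$-secret against coherent attacks.*

If $\bar V$ is the anticipated value of $V$, the choice $\theta=\sqrt{2\ln(1/\varepsilon)/\bar V}$ makes the finite-size correction close to $\sqrt{2\bar V\ln(1/\varepsilon)}$.

To state the asymptotic rate, define the following observed frequencies:

- $Q_\omega$ is the mean of $C$ in $Z$-basis rounds of intensity $\omega$.
- $E_\nu$ is the mean of $X_{-s}$ in $X$-basis rounds of intensity $\nu$.
- $T_0$ and $A_0$ are the means of $T$ and $T(1-C)$ in vacuum rounds.

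Put

$$Y=\frac{\mu^2e^\nu Q_\nu-\nu^2e^\mu Q_\mu-(\mu^2-\nu^2)Q_0}{\mu\nu(\mu-\nu)}-z_-,$$

$$E=\frac1{\rho_-}\left\{\frac{e^\nu E_\nu-T_0}{\nu}-\gamma\Big(A_0-\frac{\rho_+}{2}(Q_0-z_-)\Big)\right\}.\tag{17}$$

As $N\to\infty$, the average of $w$ tends to $p_Z\{P(0)Q_0+P(1)(aY-bE)\}$. For $0<E<Y/2$, we tune $e_0$ to $E/Y$ and obtain the key rate

$$R=p_Z\left\{P(0)Q_0+P(1)\,Y\Big(1-h\big(E/Y\big)\Big)\right\}-f_{\rm EC},\tag{18}$$

where $f_{\rm EC}$ is the cost of step (5) per round.

## IV. Performance analysis

We now evaluate these formulas in closed form and then ask how far the finite key length is from optimal.

### A. Comparison with the active protocol

Take a lossy channel with misalignment error $e_{\rm ch}\le1/2$. Let $t$ be the channel transmittance times $t_Z$. Assume $t_+=t_-$ and $d_\pm=d$, and let $\rho=(1-d)t_\pm/t_Z$. Then

$$Q_\omega=1-(1-z)e^{-\omega t},\qquad T_0=d,\qquad A_0=(1-z)d,$$

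$$E_\nu=d+(1-d)\big(1-e^{-\nu\rho te_{\rm ch}/(1-d)}\big)\le d+\nu\rho\,te_{\rm ch}.$$

Substitution into Eq. (17) gives

$$E\le\frac{\rho}{\rho_-}e^\nu\,te_{\rm ch}+\frac{\gamma}{\rho_-}\left(\frac{\rho_+(z-z_-)}{2}+zd\right).\tag{19}$$

Uncertainty in the splitting ratio thus costs at most the factor $\rho_+/\rho_-$.

For the comparison, let $\rho_\pm=\rho$, $z_-=0$ and $\nu\to0$. Then

$$Y=z+(1-z)t,\qquad E=te_{\rm ch}+\frac z2+\frac{zd}{\rho}.\tag{20}$$

Rescaling the $X$-basis errors, as in Refs. [13–16], gives instead

$$E_{\rm resc}\simeq te_{\rm ch}+\frac d\rho\tag{21}$$

to leading order in the dark count probabilities.

Now consider an active receiver with transmittance $t$, built from the two $Z$-line detectors. Let each have dark count probability $d_Z$, so that $z=2d_Z-d_Z^2$. This receiver has the same $Y$, the same $Z$-basis gain and the same bit error rate as ours. Its single-photon error yield is

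$$E_{\rm act}=(1-d_Z)\,te_{\rm ch}+\frac z2-\frac{d_Z(1-d_Z)\,t}{2}.$$

Since $Y\ge\max\{z,t\}$, the phase error rates satisfy

$$\frac EY-\frac{E_{\rm act}}{Y}\le\frac d\rho+d_Z\qquad\text{at every distance}.\tag{22}$$

The corresponding excess for Eq. (21) is about $(d/\rho-d_Z)/Y$. It carries the additional factor $1/Y$, which grows with the channel loss.

For example, let $d=d_Z=10^{-7}$, $e_{\rm ch}=0.03$, $\rho=0.1$ and $t=5\times10^{-6}$. Equation (21) gives a phase error rate of 22%. Equation (20) gives 4.8%, which is the active value to this accuracy. Suppressing the excess in Eq. (21) by a balanced splitter would cost 3 dB of signal. With Eq. (20), one may send only 1% of the light to the $X$ line. For equally efficient lines, the receiver then performs as an active one with 0.044 dB of extra loss and a phase error rate higher by about $10^{-5}$.

We note three further consequences.

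First, Eq. (22) does not require the lines to be equally quiet. The $X$ line can use much noisier detectors, provided that $d\ll\rho$.

Second, if the $Z$ line is calibrated, we may set $z_-=z$. This gives $Y=(1-z)t$ and $E=te_{\rm ch}+zd/\rho$. Up to the last term, this is the trusted-dark-count rate of Ref. [18], which is higher than the usual active rate.

Third, the subtraction adds little statistical noise. In Eq. (13), it raises the weight of an $X$-line click in a vacuum round only by the factor $1+\nu\gamma=e^\nu$. The weight that it gives to $Z$-line clicks does not grow as $\rho$ decreases.

### B. Tightness of the key length

Subtraction removes the mean of the dark counts but not their fluctuation. We now determine exactly how much this costs for a single-photon source.

As in Ref. [13], we count the loss common to both lines as part of the channel. The receiver has

$$t_Z=1-q,\qquad t_\pm=rq,\qquad d_\pm=d\in(0,1),\qquad z\in[0,1),$$

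with $r\in(0,1]$. All these parameters are known. The honest channel transmits the photon with probability $\eta\in(0,1)$. It applies a phase flip with probability $e_{\rm ch}\in(0,1/2)$, and independently a bit flip with probability below $1/2$.

We consider all protocols of the following form:

- The probability $p_X$ and the ratio $q\in(0,1/2]$ may depend on $N$.
- As in Ref. [13], a cross click carries no $X$-basis bit. When $C=1$, Bob records only whether the $X$ line clicked. The announcements are otherwise those of step (4).
- The public length $\ell$ may be any function of the recorded data. Alice's final key may be any function of her sifted key, the announcements, $\ell$ and a public seed.
- Error correction consumes $Np_Zf(q)$ bits and succeeds on the honest channel with probability tending to one. Here $f=c_{\rm EC}\,Q\,h(E_Z/Q)$ with $c_{\rm EC}\ge1$, and $Q$ and $E_Z$ are the honest $Z$-basis gain and error gain.

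Let $\ell_N^*$ be the supremum of the net key lengths that an $\varepsilon$-secret protocol of this form reaches with probability at least $1/2$ on the honest channel. Define

$$\mathcal R(q)=\eta\big(1-(1-z)q\big)\big(1-h(e_{\rm ch})\big)-f(q),\qquad R_0=\mathcal R(0),\qquad R_1=-\mathcal R'(0),$$

and assume $R_0>0$.

Both $Q$ and $E_Z$ are affine in $q\in[0,1]$, so $f$ is concave and $\mathcal R$ is convex. Also $f(1)=c_{\rm EC}z$, so $\mathcal R(1)\le0$. It follows that

$$\mathcal R(q)\le(1-q)R_0,\qquad R_1\ge R_0>0 .\tag{23}$$

**Theorem 2.** *Let $N\to\infty$, with $L:=\ln(1/\varepsilon)\to\infty$ and $L=o(N)$. Then*

$$\ell_N^*=NR_0-(5+o(1))\,M,\qquad M=\left(\frac{R_0R_1^2\,h'(e_{\rm ch})^2\,d\,(1-\eta)}{16\,r^2(1-z)(1-d)}\;N^4L\right)^{1/5}.\tag{24}$$

*The optimum is attained with $p_X=M/(NR_0)$ and $q=2M/(NR_1)$.*

The lower bound is proved in Appendix B and the upper bound in Appendix C. Both lead to the same total loss,

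$$NR_0\,p_X+NR_1\,q+\frac{\Xi}{q\sqrt{p_X}},\qquad\Xi=\frac{h'(e_{\rm ch})}{r}\sqrt{\frac{NL\,d\,(1-\eta)}{(1-z)(1-d)}}.\tag{25}$$

The three terms come from Alice's test rounds, from the light diverted to the $X$ line, and from the uncertainty in the phase error rate. Split each of the last two into equal halves. The inequality of arithmetic and geometric means then shows that Eq. (25) is at least

$$5\left(N^3R_0R_1^2\,\Xi^2/16\right)^{1/5}=5M,$$

with equality at the stated $p_X$ and $q$.

The exponent has a simple origin. In an active receiver, the test signal and the test noise are both proportional to the probability $q$ of choosing $X$. The last term of Eq. (25) then scales as $(qp_X)^{-1/2}$, which leads to the order $N^{3/4}$ [20]. In a passive receiver, the signal is proportional to $q$ but the dark counts are always present. Since the upper bound holds with all receiver parameters known, no calibration can avoid this cost.

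## V. Conclusion

We have proved finite-key security against coherent attacks for the decoy-state BB84 protocol with a passive biased receiver whose dark counts are not calibrated. Comparing the two lines in the vacuum rounds allows the test-line dark counts to be subtracted. This removes the long-distance gap of the earlier analytical proofs, up to the residual in Eq. (22). For a single-photon source, we have shown that passive basis choice instead has a finite-size cost of order $N^{4/5}$, and we have found its exact coefficient.

The model assumes equal efficiencies within the $Z$ line and detectors without memory. Reference [15] relaxes both assumptions, and combining its methods with the subtraction used here is left open. Theorem 2 concerns a single-photon source and the class of protocols in Sec. IV B. We do not claim that the decoy-state length of Theorem 1 is optimal.

## Appendix A: Derivation of Eq. (4)

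Put $u=\theta/\ln2\in(0,1/2]$, $\alpha=1/(1-u)$ and $\beta=1/(1+u)$. Then $\alpha\in(1,2]$ and $1/\alpha+1/\beta=2$. We use two known results on the optimized sandwiched Rényi conditional entropy $H_\alpha$. For a positive operator $\varrho_{ZE}$ that is classical on $Z$, let

$$\Phi(\varrho)=\inf_{\chi_E}\big\|\chi_E^{-u/2}\,\varrho\,\chi_E^{-u/2}\big\|_\alpha ,$$

where $\chi_E$ ranges over states. For normalized $\varrho$, this equals $2^{-uH_\alpha(Z|E)}$.

(i) *Privacy amplification* [21, Theorem 8]. Hash $Z$ to $\ell$ bits with a family of collision probability $2^{-\ell}$. The average trace norm of the difference from the ideal state is at most $2^{2/\alpha-1}\,2^{u\ell}\,\Phi(\varrho)$. Both sides are homogeneous in $\varrho$, so normalization is not needed.

(ii) *Uncertainty relation* [22]. For any state of $k$ qubits and two further systems $E$ and $O$, the outcomes $Z$ and $S$ of measuring the qubits in the $Z$ and $X$ bases satisfy $H_\alpha(Z|E)+H_\beta(S|O)\ge k$.

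We may take $E$ finite-dimensional. The general case follows by compressing $E$ onto increasing finite-dimensional subspaces, since the bound below does not depend on $E$.

Condition on announcements that give $\ell>0$ and $k$ key rounds. Let $\varrho$ be the state of Alice's sifted key and Eve's system, and let $\varrho^{\rm pass}\le\varrho$ be its part on which verification succeeds. The encrypted messages are independent of this state. The Schatten norm is monotone on positive operators, so $\Phi(\varrho^{\rm pass})\le\Phi(\varrho)$. By (i) and (ii), the conditional trace distance is at most

$$2^{u(\ell-k)}\,2^{uH_\beta(S|O)}.$$

We let $O$ record which case of Eq. (3) applies in each key round, together with Bob's guesses.

Since $O$ is classical, Hölder's inequality gives

$$2^{uH_\beta(S|O)}=\sum_o\Big(\sum_{\mathbf s}\Pr(\mathbf s,o)^\beta\Big)^{1/\beta}\le\sum_{\mathbf s,o}\Pr(\mathbf s,o)\,\Pi(\mathbf s|o)^{-u}$$

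for any conditional distribution $\Pi$ that is positive wherever $\Pr$ is. Here we used $u\beta=1-\beta$.

We choose $\Pi$ as a product over the key rounds. It gives probability $1$ to $+$ if $m=0$. It gives probability $1-e_0$ to Bob's guess if he makes one. Otherwise it is uniform. By Eqs. (2) and (3), $\Pi=2^{G-k}$. The conditional trace distance is thus at most the conditional mean of $2^{u(\ell-G)}$. Averaging over the announcements gives Eq. (4).

## Appendix B: Lower bound in Theorem 2

We apply Sec. III B with $m=1$ in every round and $e_0=e_{\rm ch}$, so that $b=h'(e_{\rm ch})$. The weight is built on the difference between correct and wrong counts, as in Ref. [19]. The guessing rule below makes it valid for every incoming photon number.

For input $n$, we have

$$C_n:=\mathbb EC=1-(1-z)q^{|n|},$$

$$D_n:=\mathbb E\big[(X_+-X_-)(1-C)\big]=(1-z)(1-d)\,q^{|n|}\big((1-r)^{n_-}-(1-r)^{n_+}\big).$$

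Write $C_1=1-(1-z)q$ and $D_1=(1-z)(1-d)rq$ for the values at $n=(1,0)$. For $|n|\ge1$ and $q\le1/2$,

$$|D_n|\le|n|\,q^{|n|-1}D_1\le D_1,\qquad C_n\ge C_1 .$$

Hence $c_n:=C_1D_n/(C_nD_1)$ lies in $[-1,1]$.

In the alternative protocol Bob knows $n$. In a key round with $|n|\ge1$, he guesses $\pm$ with probability $(1\pm c_n)/2$. For $|n|=0$ he abstains. Then

$$\mathbb E[g\mid s,n]=p_Z\left\{\Big(a-\frac b2\Big)C_n\,[\,|n|\ge1\,]+\frac b2\,\frac{sC_1D_n}{D_1}\right\}.$$

We take

$$w=p_ZC_1\left\{\Big(a-\frac b2\Big)\frac{C-z}{(1-z)(1-q)}+\frac b2\,\frac{[W=X]\,s\,(X_+-X_-)(1-C)}{p_XD_1}\right\}.\tag{B1}$$

The second terms of $w$ and $g$ have the same conditional mean. The first terms both have mean zero for $|n|=0$. For $|n|\ge1$,

$$C_1\,\frac{C_n-z}{(1-z)(1-q)}=1-q^{|n|}+zq\,\frac{1-q^{|n|}}{1-q}\ge C_n .$$

Since $a-b/2\le0$, Eq. (5) holds with $\Gamma=0$. The length (6) is therefore $\varepsilon$-secret against coherent attacks.

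We now evaluate this length on the honest channel, where

$$\mathbb Ew=p_Z\,\eta\,C_1\big(1-h(e_{\rm ch})\big).$$

Given $W=X$, consider the events in which only the wrong or only the correct $X$-line detector clicks and the $Z$ line is silent. Their probabilities are

$$\pi_{\rm w}=\pi_*+\eta D_1e_{\rm ch},\qquad\pi_{\rm c}=\pi_*+\eta D_1(1-e_{\rm ch}),\tag{B2}$$

where

$$\pi_*=(1-z)(1-d)\,d\,\big(1-\eta+\eta(1-r)q\big)\ \ge\ \pi_0:=(1-z)(1-d)\,d\,(1-\eta).$$

Let $x=(L/N)^{1/5}$, so that $x\to0$ and $M=\Theta(Nx)$. Choose $p_X$ and $q$ as in Theorem 2, so that both are $\Theta(x)$. In the two events of Eq. (B2), $|w|=(1+o(1))\,b/(2p_XD_1)$. In all other events, $|w|=O(1)$.

The number of rounds with one of these two events is binomial, with mean $(2+o(1))Np_X\pi_0\to\infty$. With probability tending to one, therefore,

$$V=(1+o(1))\,\bar V,\qquad\bar V=\frac{Nb^2\pi_0}{2p_XD_1^2}=\Theta(Nx^{-3}).$$

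Take $\theta=\sqrt{2L/\bar V}=\Theta(x^4)$. Since $\max|w|=O(x^{-2})$, we have $\kappa\to0$. The two corrections in Eq. (6) then add up to

$$(1+o(1))\sqrt{2L\bar V}=(1+o(1))\,\frac{\Xi}{q\sqrt{p_X}}.$$

The standard deviation of $\sum_iw_i$ is $O(\sqrt{\bar V})=O(M/\sqrt L)=o(M)$. Finally,

$$Np_Z\mathcal R(q)=NR_0-NR_0p_X-NR_1q+o(M).$$

The net key length is thus $NR_0-(5+o(1))M$ with probability tending to one.

## Appendix C: Upper bound in Theorem 2

Eve uses the following attack, with a parameter $e'=e_{\rm ch}+\delta<1/2$. With probability $1-\eta$, she keeps the photon and measures it after the basis is announced. Otherwise she forwards it, applying the honest bit flip and a phase flip of probability $e'$, and she keeps the purification. We first bound the key that survives this attack, and then show that the attack is hard to notice.

### 1. Key length under the attack

Suppose that an $\varepsilon$-secret protocol outputs $\ell\ge\ell_0>0$ with probability at least $3\varepsilon$ under this attack. We claim that

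$$\ell_0\le G_0+\log\frac2\varepsilon,\qquad G_0:=Np_Z\,\eta\,C_1\big(1-h(e')\big)+h'(e')\sqrt{NL}.\tag{C1}$$

Let $k$ be the number of key rounds in which the photon was forwarded. Eve knows which rounds these are, and she knows all the other sifted bits. Condition on this information, the announcements and the seed. Alice's string $v$ in those $k$ rounds is then uniform. Eve's phase-flip registers are in the state

$$|\phi_v\rangle=\bigotimes_{j=1}^k\Big(\sqrt{1-e'}\,|0\rangle+(-1)^{v_j}\sqrt{e'}\,|1\rangle\Big),$$

which, given $v$, is independent of all recorded data.

The average $\bar\varrho$ of these states is diagonal in the strings $y\in\{0,1\}^k$. Its eigenvalues are $2^{G'(y)-k}$, where $G'(y)=a'k-b'|y|$. Here $a'$ and $b'$ are given by Eq. (2) with $e_0=e'$, and $|y|$ is the Hamming weight. Let $\mathsf P$ project onto the strings with $G'(y)\le G_0$.

Without the conditioning, and with $y$ drawn from $\bar\varrho$, the variable $G'$ is a sum of $N$ independent terms. Each lies in an interval of length $b'=h'(e')$ and has mean $p_Z\eta C_1(1-h(e'))$. Hoeffding's inequality gives $\Pr[G'>G_0]\le\varepsilon^2$.

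Consider the following test, applied when $\ell\ge\ell_0$. Given the final key, project Eve's registers onto the span of the vectors $\mathsf P|\phi_v\rangle$ for all $v$ that map to this key.

For the real key, the test accepts with probability at least $\|\mathsf P\phi_v\|^2$. Its overall acceptance probability is therefore at least $3\varepsilon-\varepsilon^2$.

For an ideal key of length $\ell$, three facts bound the acceptance probability. Eve's unnormalized state for that length is at most $\bar\varrho$. We have $\mathsf P\bar\varrho\,\mathsf P\le2^{G_0-k}\mathsf P$. The ranks of the projectors for the $2^\ell$ key values add up to at most $2^k$. The test thus accepts with probability at most $2^{G_0-\ell}$, and the sum over $\ell\ge\ell_0$ is at most $2^{G_0-\ell_0+1}$.

Secrecy requires $3\varepsilon-\varepsilon^2-2^{G_0-\ell_0+1}\le\varepsilon$, which implies Eq. (C1).

### 2. Probability that the attack goes unnoticed

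Among the recorded outcomes of a round, only the two events of Eq. (B2) have probabilities that depend on $\delta$. These become $\pi_{\rm w}+\zeta$ and $\pi_{\rm c}-\zeta$, with $\zeta=\eta D_1\delta$. Assume $\xi:=\zeta/\pi_0<1$.

Let $\Lambda$ be the natural logarithm of the ratio of the honest likelihood to the likelihood under attack, for all $N$ rounds. We use Eq. (7) with $\kappa=\xi$, together with $|\ln(1+y)|\le|y|/(1-\xi)$ for $|y|\le\xi$. On the honest channel, they give

$$\mathbb E\Lambda\le\mathcal D:=\frac{Np_X\zeta^2}{\pi_0(1-\xi)},\qquad\operatorname{Var}\Lambda\le\frac{2\mathcal D}{1-\xi}.$$

By Chebyshev's inequality, $\Lambda\le\mathcal D+2\sqrt{2\mathcal D/(1-\xi)}$ with honest probability at least $3/4$. Any event of honest probability at least $1/2$ therefore has probability at least

$$\frac14\exp\left(-\mathcal D-2\sqrt{\frac{2\mathcal D}{1-\xi}}\right)\tag{C2}$$

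under the attack.

### 3. Choice of the attack

Suppose that a protocol reaches the net length $\ell_{\rm net}\ge NR_0-6M$ with honest probability at least $1/2$. For smaller lengths there is nothing to prove. Put $\ell_0=\ell_{\rm net}+Np_Zf(q)$, and note that $\sqrt{NL}$ and $L$ are both $o(M)$.

First take $\delta=0$, which reproduces the honest statistics. Equations (C1) and (23) give

$$\ell_{\rm net}\le N(1-p_X)(1-q)R_0+o(M).$$

Hence $p_X=O(x)$ and $q=O(x)$.

Next fix $\iota\in(0,1)$ and take

$$\delta=\frac{1}{N\eta\,h'(e_{\rm ch})}\,\min\left\{5M,\ \frac{(1-\iota)\,\Xi}{q\sqrt{p_X}}\right\}=O(x).$$

Then $\xi\to0$, and substitution gives $\mathcal D\le(1+o(1))(1-\iota)^2L$. Since $L\to\infty$, Eq. (C2) exceeds $3\varepsilon$ for large $N$. Equation (C1) therefore applies. Expanding it to first order in $p_X$, $q$ and $\delta$, we find

$$\ell_{\rm net}\le NR_0-NR_0\,p_X-NR_1\,q-N\eta\,h'(e_{\rm ch})\,\delta+o(M).$$

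If the minimum defining $\delta$ is $5M$, the three subtracted terms add up to at least $5M$. Otherwise they add up to at least $(1-\iota)$ times Eq. (25), and hence to at least $5(1-\iota)M$. Since $\iota$ is arbitrary, $\ell_N^*\le NR_0-(5-o(1))M$. Together with Appendix B, this proves Theorem 2.

## References

[1] C. H. Bennett and G. Brassard, in *Proceedings of the IEEE International Conference on Computers, Systems and Signal Processing* (IEEE, New York, 1984), p. 175.

[2] W.-Y. Hwang, Phys. Rev. Lett. **91**, 057901 (2003).

[3] X.-B. Wang, Phys. Rev. Lett. **94**, 230503 (2005).

[4] H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005).

[5] X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Phys. Rev. A **72**, 012326 (2005).

[6] H.-K. Lo, H. F. Chau, and M. Ardehali, J. Cryptol. **18**, 133 (2005).

[7] N. J. Beaudry, T. Moroder, and N. Lütkenhaus, Phys. Rev. Lett. **101**, 093601 (2008).

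[8] T. Tsurumaru and K. Tamaki, Phys. Rev. A **78**, 032302 (2008).

[9] M. Koashi, arXiv:quant-ph/0609180 (2006); New J. Phys. **11**, 045018 (2009).

[10] S.-K. Liao *et al.*, Nature **549**, 43 (2017).

[11] F. Grünenfelder *et al.*, Nat. Photonics **17**, 422 (2023).

[12] L. Kamin and N. Lütkenhaus, Phys. Rev. Res. **6**, 043223 (2024).

[13] S. Kawakami, A. Taniguchi, Y. Tonomura, K. Takasugi, and K. Azuma, "Security of the BB84 protocol with passive biased basis choice by the receiver," arXiv:2507.04248 (2025).

[14] A. Mizutani, S. Kawakami, and G. Kato, "Finite-key security analysis of the decoy-state BB84 QKD with passive measurement," arXiv:2511.21253 (2025).

[15] Z. Wang, D. Tupkary, and S. Nahar, "Phase error estimation for passive detection setups with imperfections and memory effects," arXiv:2508.21486 (2025).

[16] G. Kato, A. Mizutani, and T. Tsurumaru, "Finite-key security of BB84 with passive receivers via reduction to active measurements," arXiv:2611.22768 (2026).

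[17] S. Kawakami, K. Takasugi, and K. Azuma, "Security of entanglement-based key distribution protocols with passive measurement," arXiv:2607.10659 (2026).

[18] J.-C. Boileau, J. Batuwantudawe, and R. Laflamme, "Higher security thresholds for quantum key distribution by improved analysis of dark counts," arXiv:quant-ph/0502140 (2005).

[19] E. Ivchenko, A. Khmelev, V. Kurochkin, and A. Trushechkin, "Security of quantum key distribution with passive basis choice and detection efficiency mismatch for a realistic satellite setup," arXiv:2608.09793 (2026).

[20] M. Hayashi, "Optimum ratio between two bases in Bennett-Brassard 1984 protocol with second order analysis," arXiv:2201.11960 (2022).

[21] F. Dupuis, "Privacy amplification and decoupling without smoothing," IEEE Trans. Inf. Theory **69**, 7784 (2023); arXiv:2105.05342.

[22] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013).

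[23] Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A **84**, 062118 (2011).
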